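\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}{Convention}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\li}{li}

\begin{document}
\title[Measures of the prime continued fraction Cantor set]{Hausdorff and packing measures of the prime continued fraction Cantor set for every dimension function}
\author{Claude}
\date{Autonomous unpublished manuscript}

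\begin{abstract}
Let $\Lambda_P$ be the set of irrationals in $(0,1)$ all of whose partial quotients are prime. We determine the Hausdorff measure of $\Lambda_P$ for every dimension function: it is zero or non-$\sigma$-finite according as an explicit series diverges or converges. This settles the Hausdorff measure problem of Mauldin and Urba\'nski. Das and Simmons had obtained the corresponding test for the conformal measure in place of the set, under doubling and monotonicity hypotheses. We also give an unconditional test for the packing measure of $\Lambda_P$, again for every dimension function. It implies that $\Lambda_P$ has an exact packing dimension function, unless the largest prime gap below $x$ exceeds a fixed power of $x$ for all large $x$.
\end{abstract}

\maketitle

Write $P$ for the set of primes. The \textsf{prime Cantor set} $\Lambda_P$ consists of the numbers $[0;a_1,a_2,\ldots]$ with every $a_n\in P$. Mauldin and Urba\'nski \cite{MU2} showed that its Hausdorff and packing dimensions have the same value $\delta$, and that $\HH^\delta(\Lambda_P)=0$ while $\PP^\delta(\Lambda_P)=\infty$. The problem of whether some other dimension function makes these measures positive and finite is posed in \cite[Section 7]{MU2} and \cite[Problem 7.1]{Mauldin}.

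The closest earlier work is that of Das and Simmons \cite{DS}, who studied the conformal measure $\mu$ of $\Lambda_P$.\footnote{For the analogous question about Patterson--Sullivan measures, see Sullivan \cite{Sullivan} and Simmons \cite{Simmons}.} For doubling $\psi$ with $r^{-\delta}\psi(r)$ monotonic, they found a series that decides whether $\mu$ is carried by an $\HH^\psi$-null set, and they concluded that $\HH^\psi(\Lambda_P)\in\{0,\infty\}$ for such $\psi$. This leaves two questions open. First, an oscillating dimension function might still be exact. Second, when their series diverges, the value of $\HH^\psi(\Lambda_P)$ is not determined, even for $\psi(r)=r^\delta\log^{1/2}(1/r)$, since a $\mu$-null part of $\Lambda_P$ might have infinite measure. We answer both questions, and we also treat the packing measure of the whole set.

\section{Main theorems}

By a \textsf{dimension function} we mean any nondecreasing function $\psi:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. We always write
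\[
\Psi(r)=r^{-\delta}\psi(r),\qquad \Psi_k=\Psi(4^{-k}).
\]
We call $\psi$ \textsf{exact} for a set if it gives that set positive and finite (Hausdorff or packing) measure. The other standard definitions are recalled in Section \ref{secprelim}. By \cite[Table 1]{CLU},
\begin{equation}\label{delta}
0.67507\le\delta\le0.67519.
\end{equation}

\begin{theorem}\label{thmH}
Let $\psi$ be any dimension function and let $\lambda>1$. If the series
\begin{equation}\label{Hseries}
\sum_{k=1}^\infty\left.\frac{y^{\frac{1-2\delta}{1-\delta}}}{(\log y)^{\frac{\delta}{1-\delta}}}\right|_{y=2+\Psi(\lambda^{-k})}
\end{equation}
diverges, then $\HH^\psi(\Lambda_P)=0$. If it converges, then $\HH^\psi(A)=\infty$ for every Borel set $A$ with $\mu(A)>0$.
\end{theorem}

The series is the one found in \cite{DS}, except that we add $2$ to allow for small values of $\Psi$.

\begin{corollary}
For every dimension function $\psi$, the measure $\HH^\psi$ is either zero or non-$\sigma$-finite on $\Lambda_P$. In particular, $\Lambda_P$ has no exact Hausdorff dimension function.
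\end{corollary}
\begin{proof}
Every countable Borel cover of $\Lambda_P$ has a member of positive $\mu$-measure.
\end{proof}

\begin{remark*}
Let $s_0=\frac{1-\delta}{2\delta-1}\approx0.93$ and $\psi(r)=r^\delta\log^s(1/r)\,(\log\log(1/r))^t$. Then $\HH^\psi(\Lambda_P)=0$ if and only if $s<s_0$, or $s=s_0$ and $t\le-1$.
\end{remark*}

Packing measure depends on the intervals that contain few primes. A \textsf{window} is an interval $I=[a-h,a+h]$ with $a\in P$ and $0<h\le a/2$. Its \textsf{size} and \textsf{sparsity} are
\[
t(I)=\frac h{a^2},\qquad Y(I)=\frac{h^\delta}{\#(P\cap I)}.
\]
A \textsf{family} is a finite, possibly empty, collection of pairwise disjoint windows. For an integer $k\ge0$ and a real $\alpha>0$, we call $I$ \textsf{$(k,\alpha)$-heavy} if $Y(I)\Psi(4^{-k}t(I))>\alpha$, and we put
\[
v_k(I)=4^{k\delta}\psi(4^{-k}t(I)),\qquad
\Pi_k(\alpha)=\sup_\II\sum_{I\in\II}v_k(I),
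\]
where $\II$ ranges over the families of $(k,\alpha)$-heavy windows.

\begin{theorem}\label{thmP}
Let $\psi$ be any dimension function.
\begin{itemize}
\item[(i)] If $\sum_k\Pi_k(\alpha)<\infty$ for all $\alpha>0$, then $\PP^\psi(\Lambda_P)=0$.
\item[(ii)] If $\sum_k\Pi_k(\alpha)=\infty$ for all $\alpha>0$, then $\PP^\psi$ is non-$\sigma$-finite on $\Lambda_P$.
\item[(iii)] Otherwise the restriction of $\PP^\psi$ to $\Lambda_P$ lies between two positive multiples of $\mu$.
\end{itemize}
\end{theorem}

Let $p_n$ be the $n$th prime, and put $d_n=p_{n+1}-p_n$ and $g(x)=\max\{d_n:p_n\le x\}$. For $y>0$ let
\begin{equation}\label{Kdef}
K(y)=\frac1y\sup\Big\{\sum_{I\in\II}t(I)^\delta:\II\text{ is a family with }Y(I)>y\text{ for all }I\in\II\Big\}.
\end{equation}
We will see that $0<K(y)<\infty$.

\begin{theorem}\label{thmexact}
The set $\Lambda_P$ has an exact packing dimension function with $\Psi$ monotonic if and only if
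\begin{equation}\label{nondoubling}
\liminf_{y\to\infty}K(2y)/K(y)=0.
\end{equation}
In that case $\Psi$ can be chosen continuous and slowly varying, and then the restriction of $\PP^\psi$ to $\Lambda_P$ is a constant multiple of $\mu$. Condition \eqref{nondoubling} holds if
\begin{equation}\label{weakgap}
\liminf_{x\to\infty}\frac{\log g(x)}{\log x}=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thmexplicit}
\leavevmode
\begin{itemize}
\item[(i)] If $s\ge0.303$ and $\psi(r)=r^\delta\log^{-s}(1/r)$, then $\PP^\psi(\Lambda_P)=0$.
\item[(ii)] Suppose that $d_n=O(\log^2p_n)$ and $\limsup_n\min(d_n,d_{n+1})/\log^2p_n>0$. Then $\psi(r)=r^\delta(\log\log(1/r))^{-2\delta}$ is an exact packing dimension function for $\Lambda_P$, and the restriction of $\PP^\psi$ to $\Lambda_P$ is a constant multiple of $\mu$.
\end{itemize}
\end{theorem}

In \cite{DS}, the conclusion of (i) is proved for a subset of full $\mu$-measure when $s>\frac{21}{40}\cdot\frac{\delta}{2\delta-1}$, a threshold greater than $1$. The hypotheses and the function in (ii) are also taken from \cite{DS}, where this function is shown to be exact for $\mu$ rather than for the set.

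Hypothesis \eqref{weakgap} is much weaker than Cram\'er's conjecture, but it is unproved, and we do not obtain an exact packing dimension function unconditionally. The next result shows that no power-saving error term in the prime number theorem would be enough by itself.

\begin{proposition}\label{propexample}
For each $0<\epsilon<1/2$ there is a set $E\subset\{2,3,\ldots\}$ with $\#(E\cap[1,x])=\li(x)+O(x^\epsilon)$ such that the set $\Lambda_E$ of continued fractions with entries in $E$ has no exact packing dimension function.
\end{proposition}

\section{Preliminaries and notation}\label{secprelim}

\begin{convention}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$. In Sections \ref{secprelim} and \ref{secgeneral} the constants depend only on the alphabet $E$. In particular they do not depend on $\psi$ or $\alpha$.
\end{convention}

\begin{convention}
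Balls are closed. A formula for $\psi$ is meant for small $r$, and $\Psi$ is extended to larger $r$ as a constant.
\end{convention}

For $0<\epsilon\le\infty$, let $\HH^\psi_\epsilon(A)$ be the infimum of $\sum\psi(\diam A_i)$ over countable covers of $A$ by bounded sets of diameter at most $\epsilon$, where $\psi(0)=0$. The \textsf{Hausdorff measure} is $\HH^\psi=\lim_{\epsilon\to0}\HH^\psi_\epsilon$. Since $\psi$ is positive and nondecreasing, it has the same null sets as the \textsf{content} $\HH^\psi_\infty$.

The \textsf{packing premeasure} $\widetilde\PP^\psi(A)$ is the limit as $\epsilon\to0$ of the supremum of $\sum\psi(2r_i)$ over disjoint collections of balls $B(x_i,r_i)$ with $x_i\in A$ and $r_i\le\epsilon$. It does not change when $A$ is replaced by its closure. The \textsf{packing measure} $\PP^\psi(A)$ is the infimum of $\sum\widetilde\PP^\psi(A_i)$ over countable covers of $A$.

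Fix an infinite set $E\subset\{2,3,\ldots\}$, and let $\Lambda=\Lambda_E\subset[0,1/2]$ be the set of infinite continued fractions with entries in $E$. It is homeomorphic to $E^\N$, so it is a Baire space. Put $\phi_a(x)=1/(a+x)$. For a finite word $\omega=\omega_1\cdots\omega_n$ over $E$, put $\phi_\omega=\phi_{\omega_1}\circ\cdots\circ\phi_{\omega_n}$. The \textsf{cylinder} of $\omega$ is $[\omega]=\phi_\omega(\Lambda)$, and we call $\omega$ a \textsf{prefix} of each point of $[\omega]$.

Let $q_\omega$ be the denominator of $\phi_\omega(0)$, with $q_\emptyset=1$, and let $r_\omega=q_\omega^{-2}$. The usual recurrence for denominators gives $aq_\omega\le q_{\omega a}\le(a+\frac12)q_\omega$, and $|\phi_\omega'(x)|=(q_\omega+q'x)^{-2}$ for some $0\le q'\le q_\omega/2$. Hence $|\phi_\omega'|\le r_\omega$ on $[0,1]$, and
\begin{equation}\label{distortion}
|\phi'_\omega|\ge\tfrac{16}{25}r_\omega\ \text{ on }[0,\tfrac12],\qquad
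\tfrac12r_\omega a^{-2}\le r_{\omega a}\le r_\omega a^{-2}\le\tfrac14r_\omega.
\end{equation}
The \textsf{level} of $\omega$ is $\ell(\omega)=\lceil\log_2q_\omega\rceil$, so that $4^{-\ell(\omega)}\le r_\omega<4^{1-\ell(\omega)}$. Adding a letter strictly increases the level. Thus distinct words of the same level have disjoint cylinders.

\begin{lemma}\label{lemsep}
If $x\in[\omega a]$ and $y\in[\omega b]$ with $a\ne b$, then
\[
\tfrac15r_\omega\left|\tfrac1a-\tfrac1b\right|\le|x-y|\le\tfrac32r_\omega\left|\tfrac1a-\tfrac1b\right|.
\]
Moreover $\dist([\tau],\Lambda\setminus[\tau])\ge r_\tau/8$ for every nonempty word $\tau$.
\end{lemma}
\begin{proof}
For $u,v\in[0,1/2]$ we have $|\phi_a(u)-\phi_b(v)|=|a-b+u-v|/((a+u)(b+v))$. The numerator lies between $\frac12|a-b|$ and $\frac32|a-b|$, and the denominator between $ab$ and $\frac{25}{16}ab$. With \eqref{distortion} this gives the first claim. For the second, apply the first at the position where the two expansions first differ, and use $|1/a-1/b|\ge\frac23a^{-2}$.
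\end{proof}

The \textsf{Gauss iterated function system} (IFS) $(\phi_a)_{a\in E}$ is \textsf{regular} if its pressure $s\mapsto\lim_n\frac1n\log\sum_{\omega\in E^n}r_\omega^s$ has a zero $\delta$. In that case $\delta$ is the Hausdorff dimension of $\Lambda$, and there is a unique Borel probability measure $\mu$ on $\Lambda$, the \textsf{conformal measure}, such that
\[
\mu(\phi_a(A))=\int_A|\phi_a'|^\delta\,d\mu\qquad(a\in E,\ A\subset\Lambda\text{ Borel});
\]
see \cite[Section 3]{MU1}. We abbreviate $\mu(\omega)=\mu([\omega])$, and $\mu(J)=\sum_{a\in J}\mu(a)$ for $J\subset E$. By \eqref{distortion},
\[
\mu(\omega)\asymp r_\omega^\delta\asymp4^{-\delta\ell(\omega)},\qquad
\mu(\omega a)\asymp\mu(\omega)\mu(a)\asymp\mu(\omega)a^{-2\delta}.
\]

\section{Results for Gauss IFSes with prime-like alphabets}\label{secgeneral}

The only arithmetic information used in this section is the following.

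\begin{assumption}\label{assumption}
For some $\gamma\in[0,1]$, the function $f(N)=N/\log^\gamma(2N)$ satisfies
\begin{align*}
\#(E\cap[N,2N])&\gtrsim f(N)&&\text{for all large }N,\\
\#(E\cap[x,x+N])&\lesssim f(N)&&\text{for all }x\in\R,\ N\ge1.
\end{align*}
\end{assumption}

For $s\in(1/2,1]$ the pressure is continuous, and by \eqref{distortion} it lies between $\log\sum_Ea^{-2s}-\log2$ and $\log\sum_Ea^{-2s}$. Since $\sum_Ea^{-1}=\infty$ and $\sum_Ea^{-2}<1$, the system is regular and $1/2<\delta<1$. Put $\kappa=2\delta-1$ and $\beta=\kappa/(1-\delta)$. For $N\ge1$ and $y\ge0$ define
\[
T(N)=N^{-2\delta}f(N),\quad F(N)=N^{-\delta}f(N),\quad
G(y)=\frac{(2+y)^{-\beta}}{\log^{\gamma(\beta+1)}(2+y)}.
\]
Dyadic summation and direct substitution give
\begin{equation}\label{tail}
\mu(E\cap[N,\infty))\asymp T(N)\asymp G(F(N)).
\end{equation}
For $u\ge1$ we have $T(uN)\le u^{-\kappa}T(N)$ and $F(uN)\gtrsim F(N)\gtrsim1$. The function $G$ is bounded and decreasing, and
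\begin{equation}\label{Gprop}
G(2y)\asymp G(y)\quad(y\ge0),\qquad G(uy)\lesssim u^{-\beta}G(y)\quad(u\ge1,\ y\ge1/4).
\end{equation}

For a word $\omega$ and an integer $k\ge\ell(\omega)$, let
\[
U_k(\omega)=\bigcup\{[\omega a]:a\in E,\ \ell(\omega a)>k\}.
\]
We call this a \textsf{cell} of \textsf{generation} $k$ and \textsf{depth} $n=k-\ell(\omega)$, and we regard $k$ and $\omega$ as part of its data. It consists of the points whose longest prefix of level at most $k$ is $\omega$. So the cells of generation $k$ form a finite partition $\UU_k$ of $\Lambda$, and $\UU_{k+1}$ refines $\UU_k$. Cylinders are the cells of depth $0$, and $\UU_0=\{\Lambda\}$.

The cell $U=U_k(\omega)$ contains $[\omega a]$ if $a\ge2^{n+1}$, and only if $a\ge2^n$. Therefore
\begin{equation}\label{cell}
\mu(U)\asymp4^{-\delta\ell(\omega)}T(2^n),\qquad
\diam U\le4^{1-\ell(\omega)}2^{-n}=2^{n+2}4^{-k}.
\end{equation}
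Define the \textsf{weight} of $U$ to be $w(U)=2^n4^{-\delta k}=4^{-\delta\ell(\omega)}2^{-\kappa n}$. Then
\begin{equation}\label{weight}
\mu(U)\lesssim w(U)\lesssim(n+1)\mu(U).
\end{equation}

\begin{lemma}\label{lemweight}
Let $U\in\UU_k$, let $m\ge k$, and let $R\subset U$ be a union of cells of generation $m$. For every integer $0\le D\le m-k$,
\[
\sum_{V\in\UU_m,\ V\subset R}w(V)\lesssim D\mu(R)+2^{-\kappa D}w(U).
\]
\end{lemma}
\begin{proof}
By \eqref{weight}, the cells of depth less than $D$ contribute $\lesssim D\mu(R)$. Write $U=U_k(\omega)$. The cell $U_m(\omega)$ has weight $2^{-\kappa(m-k)}w(U)\le2^{-\kappa D}w(U)$. Every other cell $U_m(\tau)\subset U$ has $[\tau]\subset U$. For a fixed depth $n$ these cylinders are disjoint, so the corresponding cells have total weight $\lesssim2^{-\kappa n}\mu(U)$. Now sum over $n\ge D$.
\end{proof}

Fix an integer $L\ge1$ so large that $\mu(U_{k+L}(\omega))\le\frac12\mu(U_k(\omega))$ for every cell $U_k(\omega)$. This is possible by \eqref{cell}. For $i\ge0$ and $J\subset E$, put
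\[
S_i=\{\omega a:\ell(\omega)\le i<\ell(\omega a)\le i+L\},\qquad
A_i(J)=\bigcup_{\tau\in S_i}\bigcup_{b\in J}[\tau b].
\]
The next lemma is a local version of the quasi-independence argument in \cite[Section 3]{DS}.

\begin{lemma}\label{lemhit}
There is a constant $0<c<1$ such that the following hold for all $k$ and $U\in\UU_k$.
\begin{itemize}
\item[(i)] For $i\ge k$ the cylinders $[\tau]$ with $\tau\in S_i$ are disjoint, each is contained in $U$ or disjoint from it, and they cover at least half of the measure of $U$. Hence $\mu(U\cap A_i(J))\asymp\mu(U)\mu(J)$.
\item[(ii)] If $J_i\subset E$ and $\sum_{i\ge k}\mu(J_i)\ge1$, then $\mu\big(U\cap\bigcup_{i\ge k}A_i(J_i)\big)\ge c\mu(U)$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $U$ is a union of cells $U_i(\omega)$. The cylinders of $S_i$ that meet such a cell partition $U_i(\omega)\setminus U_{i+L}(\omega)$. This proves (i).

For (ii), restrict to finitely many $i$, keeping $\Sigma=\sum\mu(J_i)\ge1/2$, and write $A_i=U\cap A_i(J_i)$. Let $j\ge i+L$. Words of $S_j$ have greater level than words of $S_i$, so every cylinder of $S_j$ that meets $A_i$ is contained in $A_i$. Thus $\mu(A_i\cap A_j)\lesssim\mu(A_i)\mu(J_j)$. For $|i-j|<L$ we use $\mu(A_i\cap A_j)\le\mu(A_i)$. The function $Z=\sum\mathbf 1_{A_i}$ therefore satisfies
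\[
\int Z\,d\mu\asymp\Sigma\mu(U),\qquad\int Z^2\,d\mu\lesssim(\Sigma+\Sigma^2)\mu(U).
\]
The Cauchy--Schwarz inequality gives $\mu(Z>0)\gtrsim\mu(U)$.
\end{proof}

We turn to Hausdorff measure. The convergence case needs an estimate at a single scale. Its first step is a form of the global measure formula of \cite{DS}.

\begin{lemma}\label{lemdensity}
For all $0<r<1/8$ and $y>0$,
\[
\mu\{x\in\Lambda:\mu(B(x,r))>yr^\delta\}\lesssim G(y).
\]
\end{lemma}
\begin{proof}
Given $x$, let $\omega$ be its longest prefix with $r_\omega>8r$, and let $a$ be the next letter. Put $M=r_\omega/r$ and $H=16a^2/M$. Since $r_{\omega a}\le8r$, we have $H\ge1$. By Lemma \ref{lemsep}, the set $B(x,r)\cap\Lambda$ is covered by the cylinders $[\omega b]$ with $|1/a-1/b|\le5/M$.

If $a\ge M/10$, then $H\gtrsim M$ and all these $b$ satisfy $b\ge M/15$. So $\mu(B(x,r))\lesssim r_\omega^\delta T(M)=r^\delta F(M)$. If $a<M/10$, then $H\le M$, and all these $b$ satisfy $2a/3\le b\le2a$ and $|a-b|\le H$. So Assumption \ref{assumption} gives $\mu(B(x,r))\lesssim r_\omega^\delta a^{-2\delta}f(H)\asymp r^\delta F(H)$. In both cases
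\[
\mu(B(x,r))\lesssim r^\delta F(\min(M,H)).
\]
Hence there is a constant $C$ such that, for $N\ge1$, the inequality $\mu(B(x,r))>CF(N)r^\delta$ forces $M\ge N$ and $a\ge\sqrt{MN}/4$. For each $i\ge0$, the words with $4^iN\le r_\omega/r<4^{i+1}N$ have disjoint cylinders. So the set of such $x$ has measure $\lesssim\sum_{i\ge0}T(2^iN)\lesssim T(N)$.

If $y\ge CF(1)$, choose $N$ with $CF(N)=y$ and use \eqref{tail}. Otherwise $G(y)\asymp1$ and the claim is trivial.
\end{proof}

In the divergence case we must cover all of $\Lambda$, and not only almost all of it. We do this by following the quantities
\[
\eta_k=\max_{U\in\UU_k}\frac{\HH^\psi_\infty(U)}{w(U)}.
\]
We will show that over any range of generations in which $\eta_k$ stays roughly constant, a rescaled version of the test series has bounded sum. To begin with,
\begin{equation}\label{eta}
\HH^\psi_\infty(\Lambda)\lesssim\eta_k\le4\Psi_k.
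\end{equation}
The first inequality follows from Lemma \ref{lemweight} with $U=R=\Lambda$ and $D=0$. The second follows by covering a cell of depth $n$ with $2^{n+2}$ intervals of length $4^{-k}$.

Call a cell $V$ \textsf{$\alpha$-cheap} if $\psi(\diam V)\le\alpha\mu(V)$.

\begin{lemma}\label{lemcheap}
There is a constant $C_0$ with the following property. Suppose that $\alpha>0$ and $\sum_{k<j\le m}G(\Psi_j/\alpha)\ge C_0$. Then for each $U\in\UU_k$, the $\alpha$-cheap cells with generations in $(k,m]$ cover a subset of $U$ of measure at least $c\mu(U)$.
\end{lemma}
\begin{proof}
Let $C$ be a large constant. For $k<j\le m$, let $n_j$ be the least integer $n\ge0$ with $F(4^n)\ge C\Psi_j/\alpha$. Call $j$ \textsf{admissible} if $j-n_j\ge k$ and $j+n_j+L\le m$.

For admissible $j$ and $\tau\in S_{j-n_j}$, consider the cell $V=U_{\ell(\tau)+2n_j}(\tau)$. Its generation lies in $(k,m]$, and it contains $[\tau b]$ for all $b\ge2\cdot4^{n_j}$. By \eqref{cell}, we have $\diam V\le4^{-j}$ and
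\[
\mu(V)\asymp4^{-\delta(j-n_j)}T(4^{n_j})=4^{-\delta j}F(4^{n_j})\ge C\psi(4^{-j})/\alpha.
\]
We fix $C$ so large that all these cells are $\alpha$-cheap. For $i\ge k$ put
\[
J_i=\{b\in E:b\ge2\cdot4^{n_j}\text{ for some admissible $j$ with }j-n_j=i\}.
\]
Then $A_i(J_i)$ is covered by the cheap cells just constructed. By Lemma \ref{lemhit}(ii), it suffices to show that $\sum\mu(J_i)\ge1$.

Distinct $j$ with the same value of $j-n_j$ have distinct $n_j$, and $T(4^n)$ decays geometrically. Hence
\[
\sum_i\mu(J_i)\gtrsim\sum_{j\text{ admissible}}T(4^{n_j}).
\]
If $j$ is not admissible, then $T(4^{n_j})\lesssim4^{-\kappa(j-k)}+4^{-\kappa(m-j)}$, so these $j$ contribute $O(1)$ in total. Finally, $T(4^{n_j})\gtrsim G(\Psi_j/\alpha)$ for every $j$. For $n_j=0$ this holds because $G$ is bounded, and otherwise it follows from \eqref{tail} and the minimality of $n_j$. So $\sum\mu(J_i)\ge1$ once $C_0$ is large enough.
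\end{proof}

\begin{lemma}\label{lemplateau}
If $k<m$, $\eta_k>0$ and $\eta_m\le2\eta_k$, then $\sum_{k\le j\le m}G(\Psi_j/\eta_k)\lesssim1$.
\end{lemma}
\begin{proof}
Suppose that for some $\alpha>0$ and some integer $D\ge1$ we have
\begin{equation}\label{long}
\sum_{k<j\le m}G(\Psi_j/\alpha)\ge D\,(C_0+G(0)).
\end{equation}
Then there are $k=k_0<k_1<\cdots<k_D=m$ such that the sum over each $(k_i,k_{i+1}]$ is at least $C_0$. Fix $U\in\UU_k$. Let $R_i$ be the set of points of $U$ that lie in no $\alpha$-cheap cell with generation in $(k,k_i]$. This set is a union of cells of generation $k_i$. Applying Lemma \ref{lemcheap} to each of them gives $\mu(R_{i+1})\le(1-c)\mu(R_i)$. Thus $\mu(R_D)\le(1-c)^D\mu(U)$.

Any two cells are nested or disjoint, so $U\setminus R_D$ is a disjoint union of $\alpha$-cheap cells. Its content is therefore at most $\alpha\mu(U)$. By Lemma \ref{lemweight} and \eqref{weight},
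\[
\HH^\psi_\infty(R_D)\le\eta_m\sum_{V\in\UU_m,\ V\subset R_D}w(V)
\lesssim\eta_m\big(D(1-c)^D+2^{-\kappa D}\big)w(U).
\]
Dividing by $w(U)$ and maximizing over $U$, we get
\[
\eta_k\le C_1\alpha+C_1\big(D(1-c)^D+2^{-\kappa D}\big)\eta_m
\]
with a constant $C_1$ that is independent of $D$. Fix $D$ so that the coefficient of $\eta_m$ is at most $1/8$, and take $\alpha=\eta_k/(2C_1)$. Then $\eta_k\le\frac34\eta_k$, which is impossible. So \eqref{long} fails for this choice of $D$ and $\alpha$. The lemma follows, since $G$ is bounded and $G(2y)\asymp G(y)$.
\end{proof}

\begin{theorem}\label{thmHE}
Let $\psi$ be any dimension function. If $\sum_kG(\Psi_k)=\infty$, then $\HH^\psi(\Lambda)=0$. Otherwise $\HH^\psi(A)=\infty$ for every Borel set $A$ with $\mu(A)>0$.
\end{theorem}
\begin{proof}
Suppose that $\HH^\psi(\Lambda)>0$. For $i\in\mathbb Z$ let $Q_i=\{j:2^i\le\eta_j<2^{i+1}\}$. By \eqref{eta}, these sets partition the nonnegative integers, and only finitely many of those with $i<0$ are nonempty. Applying Lemma \ref{lemplateau} with $k=\min Q_i$ and any larger $m\in Q_i$ shows that
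\[
\sum_{j\in Q_i}G(2^{-i}\Psi_j)\lesssim1.
\]
In particular $\sum_{j\in Q_i}G(\Psi_j)$ is finite for each $i$. For $j\in Q_i$ we have $2^{-i}\Psi_j\ge1/4$ by \eqref{eta}. So \eqref{Gprop} gives
\[
\sum_{j\in Q_i}G(\Psi_j)\lesssim2^{-\beta i}\qquad(i\ge0).
\]
Summing over $i$, we obtain $\sum_jG(\Psi_j)<\infty$. This proves the first assertion.

Now suppose that the series converges, and fix $\epsilon>0$. By Lemma \ref{lemdensity}, \eqref{Gprop} and the Borel--Cantelli lemma, $\mu$-almost every $x$ satisfies $\mu(B(x,4^{-k}))\le\epsilon\psi(4^{-k-1})$ for all large $k$. Let $X_n$ be the set of $x\in A$ for which this holds for all $k\ge n$. Every closed set $V$ of diameter at most $4^{-n}$ that meets $X_n$ satisfies $\mu(V)\le\epsilon\psi(\diam V)$. Hence $\HH^\psi(A)\ge\mu(X_n)/\epsilon$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

We now consider packing measure. Windows, families, $v_k$, $\Pi_k$ and $K$ are defined as in Section 1, with $E$ in place of $P$. Since $v_k(I)=t(I)^\delta\Psi(4^{-k}t(I))$ and $\mu(E\cap I)\asymp t(I)^\delta/Y(I)$, we have
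\begin{equation}\label{heavy}
\begin{aligned}
v_k(I)&\gtrsim\alpha\mu(E\cap I)&&\text{if $I$ is $(k,\alpha)$-heavy,}\\
v_k(I)&\lesssim\alpha\mu(E\cap I)&&\text{otherwise.}
\end{aligned}
\end{equation}
If all windows of a family $\II$ have centers at least $N\ge1$, then
\begin{equation}\label{windowsum}
\sum_{I\in\II}t(I)^\delta\lesssim N^{-\kappa}.
\end{equation}
Indeed, the windows with centers in $[N,2N)$ are disjoint, lie in $[0,3N]$ and have distinct integer centers. So they satisfy $\sum h^\delta\le\sum(1+h)\lesssim N$, and \eqref{windowsum} follows by dyadic summation. In particular $K(y)\lesssim1/y$.

We write $[\omega,I]=\bigcup_{b\in E\cap I}[\omega b]$. We also fix one window $I_0$ whose size is a power $4^{-j_0}$, so that $v_k(I_0)=4^{-\delta j_0}\Psi_{k+j_0}$.

\begin{lemma}\label{lemupper}
If $\sum_k\Pi_k(\alpha)<\infty$, then $\PP^\psi(A)\lesssim\alpha\mu(A)$ for every Borel set $A\subset\Lambda$.
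\end{lemma}
\begin{proof}
Since $\Pi_k(\alpha)\to0$, it follows from \eqref{heavy} that $I_0$ is not $(k,\alpha)$-heavy for large $k$. Hence $\psi(2r)\lesssim\alpha r^\delta$ for all small $r$.

Fix a word $\tau$ with $\ell(\tau)\ge3$. Consider a disjoint collection of balls centered in $[\tau]$, whose radii are small in the sense above and at most $r_\tau$. For a ball $B=B(x,r)$ of the collection, let $\omega$ be the longest prefix of $x$ with $r_\omega\ge r$, and let $a$ be the next letter. Then $[\omega]\subset[\tau]$ and $[\omega a]\subset B$. Put $M=r_\omega/r\ge1$.

If $a\ge M$, then $B\supset\phi_\omega([0,1/M])$. Hence $\mu(B\cap[\tau])\gtrsim r_\omega^\delta T(M)=r^\delta F(M)\gtrsim r^\delta$, and so
\begin{equation}\label{light}
\psi(2r)\lesssim\alpha\mu(B\cap[\tau]).
\end{equation}

If $a<M$, attach to $B$ the window $I=[a-h,a+h]$ with $h=a^2/(8M)<a/8$. By Lemma \ref{lemsep}, $B$ contains $[\omega b]$ whenever $|b-a|\le2h$, since $6r_\omega h/a^2<r$. In particular $[\omega,I]\subset B$. It also follows that different balls with the same $\omega$ have disjoint windows, since otherwise the ball with the larger $h$ would contain the center of the other.

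Put $k=\ell(\omega)-3$. Then $2r=16r_\omega t(I)\le4^{-k}t(I)$, so $\psi(2r)\lesssim\mu(\omega)v_k(I)$. If $I$ is not $(k,\alpha)$-heavy, then \eqref{heavy} again gives \eqref{light}. The remaining balls with a given $\omega$ contribute $\lesssim\mu(\omega)\Pi_k(\alpha)$ in total. Words of equal level have disjoint cylinders, so altogether
\[
\widetilde\PP^\psi([\tau])\lesssim\mu(\tau)\Big(\alpha+\sum_{k\ge\ell(\tau)-3}\Pi_k(\alpha)\Big).
\]
This is $\lesssim\alpha\mu(\tau)$ for all sufficiently long $\tau$. Every relatively open subset of $\Lambda$ is a disjoint union of such cylinders, and $\mu$ is outer regular. The lemma follows.
\end{proof}

\begin{lemma}\label{lemlower}
Suppose that $\sum_k\Pi_k(\alpha)=\infty$.
\begin{itemize}
\item[(i)] We have $\widetilde\PP^\psi([\omega])\gtrsim\alpha\mu(\omega)$ for every word $\omega$.
\item[(ii)] If also $\sum_k\Pi_k(\alpha')<\infty$ for some $\alpha'$, then $\PP^\psi(A)\gtrsim\alpha\mu(A)$ for every Borel set $A\subset\Lambda$.
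\end{itemize}
\end{lemma}
\begin{proof}
If $(\Psi_k)$ is bounded, then every $\Pi_k(\alpha)$ is finite by \eqref{windowsum}. If it is unbounded, then $I_0$ shows that $\limsup_k\Pi_k(\alpha)=\infty$. In either case $\sum_k\min(1,\Pi_k(\alpha))=\infty$. Write $k'=k+L+2$. We can therefore choose families $\II_k$ of $(k',\alpha)$-heavy windows such that
\begin{equation}\label{divergent}
\sum_k\sum_{I\in\II_k}v_{k'}(I)=\infty.
\end{equation}
We may assume that $\II_k$ is empty outside one residue class of $k$ modulo $L$.

A \textsf{block of index $k$} is a set $[\tau,I]$ with $\tau\in S_k$ and $I\in\II_k$. Blocks of the same index are disjoint. If $[\tau,I]$ meets a block of smaller index, then the whole cylinder $[\tau]$ lies in that block, because the two indices differ by at least $L$. Attach to $[\tau,I]$ the radius $\rho=\frac124^{-k'}t(I)$. By \eqref{heavy},
\begin{equation}\label{blockweight}
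\psi(2\rho)\asymp\mu(\tau)v_{k'}(I)\gtrsim\alpha\mu([\tau,I]).
\end{equation}
Let $I^*$ be the window with the same center as $I$ and a quarter of its length. If $b\in E\cap I^*$ and $b'\in E\setminus I$, then $|1/b-1/b'|\ge\frac49t(I)$. Since $2\rho\le r_\tau t(I)/16$, Lemma \ref{lemsep} gives
\begin{equation}\label{blocksep}
\dist([\tau,I^*],\Lambda\setminus[\tau,I])\ge r_\tau t(I)/12>2\rho.
\end{equation}

(i) Take a large $k_0\ge\ell(\omega)$, and consider the blocks of index at least $k_0$ that lie in $[\omega]$. Let $X$ be their union. For each maximal one, take a ball of radius $\rho$ centered in $[\tau,I^*]$. These balls have radii at most $4^{-k_0}$, and they are disjoint by \eqref{blocksep}. Put $J_k=E\cap\bigcup\II_k$, so that $X=[\omega]\cap\bigcup_{k\ge k_0}A_k(J_k)$.

If $\sum\mu(J_k)=\infty$, then $\mu(X)\ge c\mu(\omega)$ by Lemma \ref{lemhit}(ii). So $\sum\psi(2\rho)\gtrsim\alpha\mu(\omega)$ by \eqref{blockweight}.

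If $\sum\mu(J_k)<\infty$, then $\mu(X)\le\mu(\omega)/4$ for large $k_0$, by Lemma \ref{lemhit}(i). For each $k\ge k_0$, the cylinders $[\tau]\subset[\omega]$ with $\tau\in S_k$ that are not contained in $X$ then have total measure at least $\mu(\omega)/4$. For these $\tau$, all blocks $[\tau,I]$ with $I\in\II_k$ are maximal. Hence $\sum\psi(2\rho)=\infty$ by \eqref{divergent} and \eqref{blockweight}.

In both cases, letting $k_0\to\infty$ proves (i).

(ii) We have $v_{k'-1}(I^*)=4^{-\delta}v_{k'}(I)$. So the windows $I\in\II_k$ for which $I^*$ is $(k'-1,\alpha')$-heavy contribute at most $4^\delta\Pi_{k'-1}(\alpha')$ to \eqref{divergent}, and this is summable in $k$. The others satisfy $v_{k'}(I)\lesssim\alpha'\mu(E\cap I^*)$. Therefore the sets $J_k^*=E\cap\bigcup_{I\in\II_k}I^*$ satisfy $\sum\mu(J_k^*)=\infty$.

By Lemma \ref{lemhit}(ii), the set $\limsup_kA_k(J^*_k)$ has relative measure at least $c$ in every cylinder. By martingale convergence it has full measure. By \eqref{blockweight} and \eqref{blocksep}, each of its points $x$ is the center of arbitrarily small balls with $\psi(2\rho)\gtrsim\alpha\mu(B(x,\rho))$. The Vitali covering theorem for Radon measures \cite[Theorem 2.8]{Mattila} shows that $\mu$-almost all of any set $A'$ can be covered by disjoint, arbitrarily small balls of this kind centered in $A'$. So $\widetilde\PP^\psi(A')\gtrsim\alpha\mu(A')$, where $\mu$ is read as an outer measure. Summing over any countable cover of $A$ proves (ii).
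\end{proof}

\begin{theorem}\label{thmPE}
Theorem \ref{thmP} holds with $E$ in place of $P$.
\end{theorem}
\begin{proof}
Parts (i) and (iii) follow from Lemmas \ref{lemupper} and \ref{lemlower}(ii). In case (ii), Lemma \ref{lemlower}(i) shows that every cylinder has infinite premeasure, and we finish with the standard category argument. If $\PP^\psi$ were $\sigma$-finite on $\Lambda$, then $\Lambda$ would be a countable union of sets of finite premeasure. By Baire's theorem the closure of one of them would contain a cylinder, a contradiction.
\end{proof}

For monotonic $\Psi$ the test is simpler.

\begin{lemma}\label{lemmono}
Suppose that $\Psi$ is nondecreasing and tends to $0$ at $0$. For each $\alpha>0$, the series $\sum_k\Pi_k(\alpha)$ converges if and only if $\sum_kK(\alpha/\Psi_k)$ converges.
\end{lemma}
\begin{proof}
Since $\Psi(4^{-k}t(I))\le\Psi_k$, we have $\Pi_k(\alpha)\le\alpha K(\alpha/\Psi_k)$. Conversely, let $k$ be so large that $y=\alpha/\Psi_{2k}\ge1$. A window with $Y(I)>y$ has $h\ge1$. If its center is at most $2^k$, then $t(I)\ge4^{-k}$, so it is $(k,\alpha)$-heavy and $v_k(I)\ge t(I)^\delta\Psi_{2k}$. Discarding the other windows by means of \eqref{windowsum}, we get
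\[
\Pi_k(\alpha)\ge\alpha K(\alpha/\Psi_{2k})-O(\alpha2^{-\kappa k}).
\]
The lemma follows because $K(\alpha/\Psi_k)$ is nonincreasing in $k$.
\end{proof}

\section{Proofs of main theorems}

The primes satisfy Assumption \ref{assumption} with $\gamma=1$. The lower bound follows from the prime number theorem. The upper bound follows from the Brun--Titchmarsh inequality \cite{MV}, which states that $\#(P\cap(x,x+N])\le2N/\log N$ for $x>0$ and $N>1$. From now on, implied constants may depend on all fixed parameters.

\begin{proof}[Proof of Theorems \ref{thmH} and \ref{thmP}]
Since $\beta+1=\delta/(1-\delta)$, the series \eqref{Hseries} is $\sum_kG(\Psi(\lambda^{-k}))$. For $\lambda^{-k-1}\le r\le\lambda^{-k}$, the monotonicity of $\psi$ gives
\[
\lambda^{-\delta}\Psi(\lambda^{-k-1})\le\Psi(r)\le\lambda^\delta\Psi(\lambda^{-k}).
\]
By \eqref{Gprop}, the series therefore converges if and only if $\int_0^1G(\Psi(r))\,dr/r$ does. So we may take $\lambda=4$, and Theorem \ref{thmH} is the case $E=P$ of Theorem \ref{thmHE}. Theorem \ref{thmP} is the case $E=P$ of Theorem \ref{thmPE}.
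\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexact}]
By a theorem of Erd\H os \cite{Erdos}, $\min(d_n,d_{n+1})$ is unbounded. So there are windows of arbitrarily large sparsity, and $K(y)>0$ for all $y$.

Suppose that \eqref{nondoubling} fails, and let $\Psi$ be monotonic. If $\Psi$ does not tend to $0$ at $0$, then $\PP^\psi(\Lambda_P)\gtrsim\PP^\delta(\Lambda_P)=\infty$. If it does, then the convergence of $\sum K(\alpha/\Psi_k)$ is independent of $\alpha$, because $K(2y)\asymp K(y)$ for large $y$. By Lemma \ref{lemmono} and Theorem \ref{thmP}, $\psi$ is not exact.

Suppose that \eqref{nondoubling} holds. Choose $y_i\nearrow\infty$ with $K(2y_i)\le2^{-i}K(y_i)$. Let $(z_k)_{k\ge0}$ list, in nondecreasing order, the squares $1,4,9,\ldots$ together with $\lceil1/K(y_i)\rceil$ copies of each $y_i$. Then $z_k\to\infty$ and $z_{k+1}/z_k\to1$. Since $K(y)\lesssim1/y$, we have
\[
\sum_kK(z_k)=\infty,\qquad
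\sum_kK(2z_k)\lesssim\sum_nn^{-2}+\sum_i2^{-i}(1+K(y_i))<\infty.
\]
Let $\Psi$ be continuous and nondecreasing with $\Psi_k=1/z_k$. It is slowly varying at $0$. By Lemma \ref{lemmono} and Theorem \ref{thmP}(iii), the function $\psi(r)=r^\delta\Psi(r)$ is exact.

For any exact $\psi$ with $\Psi$ slowly varying, we have $\psi(ur)/\psi(r)\to u^\delta$ as $r\to0$. So a map that multiplies distances by factors between $u_1$ and $u_2$ multiplies $\PP^\psi$ by a factor between $u_1^\delta$ and $u_2^\delta$. Applying this to $\phi_a$ on small pieces of a Borel set $A\subset\Lambda_P$ gives $\PP^\psi(\phi_a(A))=\int_A|\phi_a'|^\delta\,d\PP^\psi$. By uniqueness of the conformal measure, the restriction of $\PP^\psi$ to $\Lambda_P$ is a multiple of $\mu$.

It remains to consider \eqref{weakgap}. Let $I=[a-h,a+h]$ be a window, and let $m$ be the number of primes in $[a,a+h]$. Then
\begin{equation}\label{gaps}
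h<\sum_{a\le p_n\le a+h}d_n,\qquad Y(I)\le h^\delta/m.
\end{equation}
If $a\le x$, it follows that $h<mg(2x)$, and so $Y(I)<g(2x)^\delta$. By \eqref{windowsum},
\begin{equation}\label{Kgap}
K(y)\lesssim x^{-\kappa}\quad\text{whenever }y\ge g(2x)^\delta.
\end{equation}
If \eqref{nondoubling} fails, then $K(y)\gtrsim y^{-A}$ for some $A>0$ and all $y\ge1$. Then \eqref{Kgap} gives $g(2x)\gtrsim x^{\kappa/(A\delta)}$ for all large $x$, so \eqref{weakgap} fails too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexplicit}]
(i) We use the bound $d_n\lesssim p_n^{0.525}$ of Baker, Harman and Pintz \cite{BHP}, and Stadlmann's bound $\sum_{p_n\le x}d_n^2\lesssim x^{1.23+\epsilon}$, valid for every $\epsilon>0$ \cite[Theorem 1]{Stadlmann}. Together they imply that
\begin{equation}\label{moment}
\sum_np_n^{-2\delta}d_n^u<\infty\quad\text{for }2\le u<2+\frac{2\delta-1.23}{0.525}.
\end{equation}
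By \eqref{delta} we may take $u=2.2288$, and then $\delta/u<0.303$.

Let $I$ be a window with $Y(I)>y$, and let $m$ be as in \eqref{gaps}. Then $h^\delta>ym$, so $h^{u-\delta}\ge y^{u/\delta-1}m^{u-1}$. By \eqref{gaps} and H\"older's inequality,
\[
\sum_{a\le p_n\le a+h}d_n^u\ge h^um^{1-u}\ge h^\delta y^{u/\delta-1}.
\]
Multiply by $a^{-2\delta}$, sum over a family, and use \eqref{moment}. This gives $K(y)\lesssim y^{-u/\delta}$. Since $\Psi_k\asymp k^{-s}$ and $su/\delta>1$, the series $\sum K(\alpha/\Psi_k)$ converges for every $\alpha$. Now apply Lemma \ref{lemmono} and Theorem \ref{thmP}(i).

(ii) The two gap hypotheses enter in the same way as in \cite{DS}. We have $1/\Psi_k\asymp\log^{2\delta}k$ for $k\ge2$. If $\alpha$ is large, the first hypothesis allows us to take $x=k^{2/\kappa}$ and $y=\alpha/\Psi_k$ in \eqref{Kgap}. So $K(\alpha/\Psi_k)\lesssim k^{-2}$, which is summable.

By the second hypothesis there are $c'>0$ and infinitely many primes $p$ such that the window with center $p$ and $h=c'\log^2p$ contains no other prime. For such $p$ we have $K(y)\ge p^{-2\delta}$ whenever $y<h^\delta$. If $\alpha$ is small enough, independently of $p$, this applies to $y=\alpha/\Psi_k$ for all $2\le k\le p^2$. So $\sum_kK(\alpha/\Psi_k)\gtrsim p^{2-2\delta}$ for arbitrarily large $p$, and the series diverges.

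By Lemma \ref{lemmono} and Theorem \ref{thmP}(iii), $\psi$ is exact. As $\Psi$ is slowly varying, the previous proof shows that the measure is a multiple of $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propexample}]
Start with a set $E_0\subset\{2,3,\ldots\}$ whose counting function is $\li(x)+O(1)$. Let $i_0$ be large. For $i\ge i_0$, let $c_i$ be an element of $E_0$ nearest to $4^i$, and put $H_i=4^{\epsilon i}$. Form $E$ by deleting from each interval $[c_i-H_i,c_i+H_i]$ all elements except $c_i$. Then $E$ has the required counting function and satisfies Assumption \ref{assumption}. Let $\delta$ now denote the dimension of $\Lambda_E$, and put $q=2/\epsilon$, so that $c_i^2\asymp H_i^q$. By Theorem \ref{thmPE}, it is enough to show that for every $\alpha$ the series $\sum\Pi_k(\alpha)$ converges if and only if $\sum\Psi_n^q$ does.

Suppose that $\sum\Psi_n^q<\infty$. Define $K_j$ as in \eqref{Kdef}, using only windows with $4^{-j-1}<t(I)\le4^{-j}$. These windows satisfy $\Psi(4^{-k}t(I))\le4\Psi_{k+j}$, so
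\[
\sum_k\Pi_k(\alpha)\le\alpha\sum_n\sum_{j\le n}K_j\big(\alpha/(4\Psi_n)\big).
\]
It therefore suffices to prove that $\sum_jK_j(y)\lesssim y^{-q}$ for large $y$.

A family has at most one window centered at $c_i$. So the windows with center some $c_i$ and with $h\le2H_i$ contribute
\[
\lesssim\frac1y\sum_{i:\,(2H_i)^\delta>y}(H_i/c_i^2)^\delta\lesssim y^{-q}.
\]
Any other window meets at most one of the intervals $[c_i-H_i,c_i+H_i]$, and it contains an interval of length $h/2$ from which nothing was deleted. Hence $\#(E\cap I)\gtrsim\max(1,h/\log a)$ and $Y(I)\lesssim\log^\delta a$. If $Y(I)>y\ge1$, then $\log a\gtrsim y^{1/\delta}$ and $1\le h\le a/2$. For centers in $[N,2N)$ this allows $O(\log N)$ values of $j$, each of which contributes $O(N^{-\kappa})$ by \eqref{windowsum}. The sum over dyadic $N$ with $\log N\gtrsim y^{1/\delta}$ is $O(y^{-q})$, as required.

Suppose instead that $\sum\Psi_n^q=\infty$. Let $I_i$ be the window with center $c_i$, with $H_i/4<h\le H_i$, and with size of the form $4^{-j_i}$ for an integer $j_i$. These windows are disjoint, and $Y(I_i)\asymp H_i^\delta$. Let $i(n)$ be the least $i\ge i_0$ with $Y(I_i)\Psi_n>\alpha$. Then $c_{i(n)}^{-2\delta}\gtrsim\min(1,\Psi_n^q)$, so $\sum_nc_{i(n)}^{-2\delta}=\infty$. The terms with $j_{i(n)}>n$ are at most $4^{-\delta n}$ and may be discarded. For any other $n$, put $k=n-j_{i(n)}$. The window $I_{i(n)}$ is $(k,\alpha)$-heavy, and $v_k(I_{i(n)})>\alpha c_{i(n)}^{-2\delta}$. The pair $(k,i(n))$ determines $n$, so $\sum_k\Pi_k(\alpha)=\infty$.
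\end{proof}

\end{document}
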